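\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\tc}{tc}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bfseries Partitioning sparse random graphs into monochromatic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1991, Erd\H{o}s, Gy\'arf\'as and Pyber showed that every $r$-edge-coloured complete graph can be partitioned into a number of monochromatic cycles that depends only on $r$. Bal and DeBiasio found that in the random graph $G(n,p)$ this number becomes unbounded once $p\ll(\log n/n)^{1/r}$. We determine how fast it grows.

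For fixed $r\ge2$ and $\eps>0$, and for $n^{-1+\eps}\le p\le n^{-1/r}(\log n)^{-C}$, we prove that with high probability the number of cycles required by the worst $r$-colouring of $G(n,p)$ has order
\[ \Big(\frac{\log n}{np^r}\Big)^{1/(r-1)}. \]
The order is the same for paths and for trees, and for coverings as well as partitions. The proof, like one of Eugster and Mousset, follows the logarithmic sizes of a family of sets indexed by the vertices of a Kneser graph.
\end{abstract}

\section{Introduction}

Given a graph $G$ and an integer $r\ge2$, let $\cp_r(G)$ be the least $k$ such that, however the edges of $G$ are coloured with $r$ colours, $V(G)$ can be partitioned into at most $k$ monochromatic cycles. Single vertices and edges are admitted as cycles. If the pieces may be arbitrary monochromatic trees and may overlap, we obtain a number $\tc_r(G)\le\cp_r(G)$. The corresponding numbers for covering or partitioning $G$ by monochromatic cycles, paths or trees all lie between these two.

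Erd\H{o}s, Gy\'arf\'as and Pyber \cite{EGP} proved that $\cp_r(K_n)=O(r^2\log r)$, independently of $n$. For large $n$ this was improved to $O(r\log r)$ in \cite{GRSS}, and it has recently been shown that no bound linear in $r$ holds \cite{LW}. The number of cycles also stays bounded in graphs of bounded independence number \cite{Sar} and in graphs of large minimum degree \cite{DP,KLLP}. The survey \cite{Gya} describes many further variants.

Our subject is the binomial random graph $G\sim G(n,p)$, for which these questions were first studied by Bal and DeBiasio \cite{BD}. They showed that with high probability (w.h.p.)
\begin{equation}\label{eq:bd}
 \tc_r(G)\to\infty\qquad\text{if } p\ll(\log n/n)^{1/r}.
\end{equation}
Subsequent work has concentrated on the other side of this threshold. Buci\'c, Kor\'andi and Sudakov \cite{BKS} proved that $\tc_r(G)$ is bounded for $p\ge C(\log n/n)^{1/r}$, and finer results on trees appear in \cite{BB,KMS}. Kor\'andi, Mousset, Nenadov, \v{S}kori\'c and Sudakov \cite{KMNSS} found coverings by boundedly many cycles for $p\ge n^{-1/r+\eps}$. Lang and Lo \cite{LL} obtained $\cp_r(G)\le1000r^4\log r$ for $p\ge2^9r^5n^{-1/(2r)}$.

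These results leave open the rate of growth in \eqref{eq:bd}. Removing long monochromatic cycles greedily gives $\cp_r(G)=O(\log n/p)$, and the approximate covering lemma of \cite{KMNSS} gives a covering by $O(1/p)$ cycles when $p\gg(\log n/n)^{1/2}$. We are not aware of better bounds, even for $\tc_r(G)$. The purpose of this paper is to find the correct order of magnitude, which turns out to be smaller by a power of $n$.

\subsection{Our results}

We regard $r\ge2$ and $0<\eps<1$ as constants and assume throughout that
\begin{equation}\label{eq:range}
 n^{-1+\eps}\le p\le(\log n/n)^{1/r}.
\end{equation}
The answer is expressed in terms of
\[ m=m(n,p):=\Big(\frac{\log n}{np^r}\Big)^{1/(r-1)}. \]
A typical set of $k\le1/p$ vertices has about $n(kp)^r$ vertices with $r$ neighbours in it. Roughly speaking, $m$ is the size at which this number overtakes $k\log n$, the logarithm of the number of ways to choose the set.

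Our first result is a quantitative form of \eqref{eq:bd}. It uses the colouring of Bal and DeBiasio.

\begin{theorem}[Lower bound]\label{thm:lower}
For every $r\ge2$ and $0<\eps<1$ there is $c>0$ such that the following holds. If $p$ satisfies \eqref{eq:range} and $G\sim G(n,p)$, then w.h.p.\ $\tc_r(G)\ge cm$.
\end{theorem}

The main work lies in the matching upper bound. It shows that almost all the pieces may be taken to be single vertices.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $r\ge2$ and $0<\eps<1$ there is $C>0$ such that the following holds. If $p$ satisfies \eqref{eq:range} and $G\sim G(n,p)$, then w.h.p.\ every $r$-colouring of the edges of $G$ contains at most $(\log n)^C$ vertex-disjoint monochromatic cycles that cover all but at most $Cm$ vertices. In particular,
\[ \cp_r(G)\le Cm+(\log n)^C. \]
\end{theorem}

The two bounds agree as soon as $m\ge(\log n)^C$, which gives:

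\begin{corollary}[Cycles, paths and trees]\label{cor}
Let $r,\eps,C$ be as in Theorem~\ref{thm:upper}, and let $G\sim G(n,p)$ with $n^{-1+\eps}\le p\le n^{-1/r}(\log n)^{-C}$. Then w.h.p.
\[ \Omega(m)\le\tc_r(G)\le\cp_r(G)\le O(m). \]
\end{corollary}

For instance, if $p=n^{-\gamma}$ for a constant $1/r<\gamma<1$, then w.h.p.
\[ \cp_r(G)=\Theta\big(n^{(r\gamma-1)/(r-1)}(\log n)^{1/(r-1)}\big). \]

The corollary leaves out two ranges. We do not treat $p=n^{-1+o(1)}$. Within a polylogarithmic factor of $n^{-1/r}$, the additive term in Theorem~\ref{thm:upper} dominates. In particular, at $p=(\log n/n)^{1/r}$ we obtain polylogarithmically many cycles, and not the bounded number conjectured in \cite{KMNSS,LL} for $p$ of this order.

The heart of the proof is Claim~\ref{cl:links}, which finds a short monochromatic path between two of any $3r-1$ disjoint sets of size $Cm$. We phrase its proof in the style of the scheme that Eugster and Mousset \cite{EM} devised for covering $K_n$ with few colours. They index a family of vertex sets by the vertices of a Kneser graph, so that edges between sets with disjoint indices are useful whatever their colour, and they measure progress by the sum of the logarithms of the sizes of the sets. Our sets grow instead of shrinking, and the indices record starting points instead of colours. The idea of growing sets through $r$-wise common neighbourhoods comes from the cascades of \cite{KMNSS}; see also \cite{BKS}.

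To obtain a partition we use the absorption strategy of \cite{EGP} at every scale between $n$ and $m(\log n)^{O(1)}$. The difficulty is that the paths needed at a small scale may be forced to pass through vertices that belong to a larger scale. We therefore plan the scales from large to small, keeping each absorber inside a sparse random set, and then cover them from small to large. The odd-cycle absorbers and the way we grow trees are standard in random graph theory (see Montgomery \cite{Mon}). Haxell's theorem was applied in a similar way in \cite{KMNSS}.

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$, $V=V(G)$ and $\lambda=\log n$, where the logarithm is natural. The set of vertices with a neighbour in $X$ is $N(X)$. We always assume that $n$ is large, and we ignore rounding where it has no effect. By \eqref{eq:range},
\begin{equation}\label{eq:m}
 np^rm^{r-1}=\lambda\qquad\text{and}\qquad 1\le m\le n^{-\eps/r}/p.
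\end{equation}
For a binomial variable $B$ with mean $\mu$ we use the Chernoff bounds $\Pr[B\le\mu/2]\le e^{-\mu/8}$ and, for $t\ge6\mu$, $\Pr[B\ge t]\le2^{-t}$.

\section{Proof of Theorem~\ref{thm:lower}}

Let $c_0=\eps/24$ and $k=\lfloor c_0m\rfloor$. We show that w.h.p.\ $\tc_r(G)\ge k$. Since also $\tc_r(G)\ge1$, this proves the theorem with $c=c_0/2$.

It suffices to find an independent set $X$ of size $k$ such that no vertex has more than $r-1$ neighbours in $X$. Indeed, give colour $r$ to all edges that miss $X$. For each $w\notin X$, give the edges from $w$ to $X$ distinct colours from $[r-1]$. Then every monochromatic component that meets $X$ is a star containing just one vertex of $X$, so $k$ trees are needed.

For a set $X$, let $T(X)$ be the set of vertices outside $X$ with at least $r-1$ neighbours in $X$. Call $X$ \emph{typical} if $|X\cup N(X)|\le n/4$ and $|T(X)|\le6c_0\lambda/p$. We claim that w.h.p.\ all sets of size at most $k$ are typical. The first condition holds because w.h.p.\ all degrees are at most $2np$, and $kp=o(1)$. For the second, $|T(X)|$ is binomial with mean at most $n(kp)^{r-1}\le c_0\lambda/p$. So a given $X$ fails with probability at most $2^{-6c_0\lambda/p}$, while the number of sets is $\exp(O(m\lambda))=\exp(o(\lambda/p))$.

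We now build $X$ while revealing $G$, starting from $X=\emptyset$. In each of at most $n/2$ steps, we pick a vertex $v\notin X\cup N(X)$ that has not been picked before and reveal the pairs between $v$ and $T(X)$. If none of them is an edge, we add $v$ to $X$ and reveal all pairs at $v$. We stop when $|X|=k$ or when $X$ ceases to be typical. The set $X$ stays independent, and no vertex acquires $r$ neighbours in it.

As $T(X)\subseteq N(X)$, every pair revealed so far either meets $X$ or joins a previously picked vertex to $N(X)$. Hence the pairs between $v$ and $T(X)$ are new, and $v$ is added with conditional probability at least
\[ (1-p)^{6c_0\lambda/p}\ge n^{-12c_0}=n^{-\eps/2}. \]
Since $k\le1/p\le n^{1-\eps}$, w.h.p.\ the process reaches $|X|=k$. This proves Theorem~\ref{thm:lower}.

\section{Proof of Theorem~\ref{thm:upper}}

Put $q=3r-1$ and $\ell=4\binom qr\lambda$. W.h.p.\ $G$ has the following two properties.
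\begin{enumerate}[(G1)]
\item Any two disjoint sets of at least $3\lambda/p$ vertices are joined by an edge.
\item Every set $S$ with $|S|\le n^{-\eps/(2r)}/p$ spans at most $D|S|$ edges, where $D=4r/\eps$.
\end{enumerate}
Indeed, (G1) fails with probability at most $n^{2t}e^{-pt^2}=o(1)$, where $t=3\lambda/p$. Property (G2) fails for some set of size $s$ with probability at most $n^s(sp)^{Ds}\le n^{-s}$.

The inner vertices of our connecting paths will be taken from sets of the following kind.

\begin{definition}[Thick set]
A set $U\subseteq V$ is \emph{$h$-thick} if the following holds for all integers $g,s$ with $h\le g\le s\le1/p$. Whenever $X_1,\dots,X_r$ are disjoint sets with $|X_1|=s$ and $|X_2|=\dots=|X_r|=g$, at least $16r\lambda sg/h$ vertices of $U$ have a neighbour in every $X_i$.
\end{definition}

This property is preserved if $U$ or $h$ is enlarged.

\begin{lemma}\label{lem:thick}
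Let $C_1=2^{r+6}r$ and $n^{-\eps/2}\le\rho\le1$. A fixed set $U$ of at least $\rho n$ vertices is $(C_1m/\rho)$-thick with probability $1-O(n^{-2})$.
\end{lemma}

\begin{proof}
Let $h=C_1m/\rho$ and fix $X_1,\dots,X_r$. At least $\rho n/2$ vertices of $U$ lie outside these sets. Each of them, independently, has a neighbour in every $X_i$ with probability at least $2^{-r}(sp)(gp)^{r-1}$. By \eqref{eq:m}, the expected number that do is at least
\[ 2^{-r-1}\rho\lambda s(g/m)^{r-1}\ge32r\lambda sg/h\ge32r\lambda s. \]
So the required bound fails with probability at most $n^{-4rs}$. For given $g\le s$ there are at most $n^{rs}$ choices of the sets, and a union bound finishes the proof.
\end{proof}

From here on the edges of $G$ are coloured with colours from $[r]$.

\begin{definition}[Link]
A \emph{$U$-link} is a monochromatic path of length at most $\ell$ whose two ends lie outside $U$ and whose inner vertices lie in $U$. It \emph{avoids} a set $Z$ if no inner vertex lies in $Z$. For disjoint sets $W$ and $U$, the pair $(W,U)$ is \emph{$(g,z)$-linked} if for any $q$ disjoint subsets of $W$ of size at least $g$, and any set $Z$ with $|Z|\le z$, some $U$-link avoiding $Z$ joins two different ones of these subsets.
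\end{definition}

This property is preserved if we shrink $W$, increase $g$ or decrease $z$. A single edge is a link. So by (G1), if $g\ge3\lambda/p$, then every pair $(W,U)$ is $(g,z)$-linked for all $z$.

The proof rests on three claims. The first provides links between much smaller sets.

\begin{claim}\label{cl:links}
Suppose that \textup{(G1)} holds, that $U$ is $h$-thick and that $h\le g\le1/p$. Let $W\subseteq Z_0\subseteq V$, and assume that one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $|Z_0|\le\lambda g^2/h$;
\item no vertex of $W\cup(V\setminus Z_0)$ has more than $\lambda$ neighbours in $Z_0$.
\end{enumerate}
Then $(W,U\setminus Z_0)$ is $(g,\lambda g^2/h)$-linked.
\end{claim}

The second turns links into a long cycle.

\begin{claim}\label{cl:cycle}
There is $\delta=\delta(r)\in(0,1/2)$ such that the following holds. If $|W|=k$ and $(W,U)$ is $(\delta k,\ell k/\delta)$-linked, then $G[W\cup U]$ contains a monochromatic cycle through at least $\delta k$ vertices of $W$.
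\end{claim}

The third finds a large part of $W$ that can still be covered completely after any vertices outside a sparse random set have been removed from it.

\begin{claim}\label{cl:round}
There is an integer $a=a(r)$ such that the following holds with $T=\lambda^a$. Let $W,U_1,\dots,U_T$ be disjoint sets such that $|W|=k\ge\lambda^a$ and every $(W,U_j)$ is $(k\lambda^{-a},k\lambda^a)$-linked. Let $R\subseteq V$ contain each vertex independently with probability $\lambda^{-2}$. Then with probability at least $1-1/n$ there are sets $A\subseteq S\subseteq W$, with $A\subseteq R$ and $|S|\ge k/3$, that have the following property. Every set $S'$ with $A\subseteq S'\subseteq S$ can be covered by at most $T$ disjoint monochromatic cycles in $G[S'\cup U_1\cup\dots\cup U_T]$.
\end{claim}

We first deduce the theorem and prove the claims afterwards. Let $b=4a+5$ and $\beta=1/(1-\delta)$.

\paragraph{Reservoirs.}
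Before $G$ is revealed, fix the following pairwise disjoint subsets of $V$, which we call \emph{reservoirs}.
\begin{itemize}
\item For $i\in[3\lambda]$ and $j\in[T]$, a set $U_{i,j}$ of size $n/(6\lambda T)$.
\item For $j\in[2b]$ and every integer $i\ge0$ with $\beta^i\le\lambda^b$, a set $U'_{i,j}$ of size $c_1\beta^{-i/2}n$. The constant $c_1>0$ is so small that these sets have at most $n/2$ vertices in total.
\end{itemize}
Let $R_1,\dots,R_{3\lambda}$ be independent random sets as in Claim~\ref{cl:round}, and let $R$ be their union. W.h.p.\ $R$ contains at most half of each reservoir. So by Lemma~\ref{lem:thick}, the following event $\mathcal T$ holds w.h.p.\ over the choice of $G$ and $R$:
\begin{quote}
every $U_{i,j}\setminus R$ is $m\lambda^{a+2}$-thick, and every $U'_{i,j}\setminus R$ is $h_i$-thick, where $h_i=2C_1m\beta^{i/2}/c_1$.
\end{quote}
By Markov's inequality, w.h.p.\ $G$ is such that $\Pr[\mathcal T\mid G]\ge1/2$. Fix such a graph $G$ that also satisfies (G1) and (G2), and fix any $r$-colouring of its edges. The sets $R_i$ are still random.

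\paragraph{Step 1: planning.}
Set $W_1=V$. Suppose that $W_i$ has been defined in terms of $R_1,\dots,R_{i-1}$ and that $k=|W_i|\ge m\lambda^b$. Put
\[ U^*_{i,j}=U_{i,j}\setminus(W_i\cup R_1\cup\dots\cup R_{i-1})\qquad(j\in[T]). \]
If $\mathcal T$ holds, then every $(W_i,U^*_{i,j})$ is $(k\lambda^{-a},k\lambda^a)$-linked. This follows from (G1) when $k\lambda^{-a}\ge3\lambda/p$. Otherwise we apply Claim~\ref{cl:links}(i) with $Z_0=W_i$, $h=m\lambda^{a+2}$ and $g=k\lambda^{-a-2}$. Here $h\le g\le1/p$, and $\lambda g^2/h\ge k\lambda^a$ by the choice of $b$.

Provided that these pairs are linked, which does not depend on $R_i$, we apply Claim~\ref{cl:round} with the random set $R_i$. We obtain $A_i\subseteq S_i\subseteq W_i$ with $A_i\subseteq R_i$, and we put $W_{i+1}=W_i\setminus S_i$.

Each round removes at least a third of $W_i$, so there are at most $3\lambda$ rounds. With probability at least $1/2-3\lambda/n>0$, the event $\mathcal T$ holds and every round succeeds. Fix such an outcome. We have obtained a partition
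\[ V=S_1\cup\dots\cup S_\tau\cup W^*\qquad\text{with }\tau\le3\lambda\text{ and }|W^*|<m\lambda^b. \]

\paragraph{Step 2: covering $W^*$.}
We split $W^*$ into a bounded number of layers. Set $L_1=W^*$. Given $L_j$, start from $L_j$ and keep adding vertices that have more than $\lambda$ neighbours in the current set, until there are none. Call the resulting set $Z_j$. We have $|Z_j|\le2|L_j|$, since otherwise we would have passed through a set of $2|L_j|$ vertices spanning more than $\lambda|L_j|$ edges, contrary to (G2).

Let $L_{j+1}$ consist of the vertices of $L_j$ with more than $\lambda$ neighbours in $Z_j$. By (G2),
\[ |L_{j+1}|\le2D|Z_j|/\lambda\le|L_j|/\sqrt\lambda. \]
Hence $|L_{2b+1}|\le m$, and we discard these vertices.

Now treat the layers $L_j\setminus L_{j+1}$ in the order $j=2b,\dots,1$. Let $C_0$ be a large constant, let $X$ be the set of uncovered vertices in the current layer, and let $k=|X|$. If $k\le C_0m$, we discard $X$ and move to the next layer. Otherwise choose $i\ge0$ with $C_0m\beta^i<k\le C_0m\beta^{i+1}$.

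We apply Claim~\ref{cl:links}(ii) to $W=X$, with $Z_0=Z_j$, $g=\delta k$ and the $h_i$-thick set $U'_{i,j}\setminus R$. We have $g\le1/p$ by \eqref{eq:m}. Moreover $k/h_i\ge C_0c_1/(2C_1)$, so for large $C_0$ we have $g\ge h_i$ and $\lambda g^2/h_i\ge\ell k/\delta$. Thus Claim~\ref{cl:cycle} gives a monochromatic cycle that contains at least $\delta k$ vertices of $X$ and has its other vertices in $U'_{i,j}\setminus(R\cup Z_j)$. We take this cycle and repeat.

After such a step at most $C_0m\beta^i$ vertices of the layer are uncovered, so no reservoir is used twice. Also, the vertices taken from the reservoir lie outside $Z_j\supseteq L_j$, so they miss all layers treated before. The cycles are therefore disjoint from each other and from the discarded vertices. In total we use $O(\log\lambda)$ cycles and discard at most $(2bC_0+1)m$ vertices.

\paragraph{Step 3: covering the rest.}
We treat the sets $S_i$ in the order $i=\tau,\dots,1$. When we come to $S_i$, the vertices covered or discarded so far are those of $W_{i+1}$, together with some vertices outside $R_1\cup\dots\cup R_i$ taken from reservoirs other than $U_{i,1},\dots,U_{i,T}$. In particular, no vertex of $A_i$ and no vertex of any $U^*_{i,j}$ has been used.

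So the set $S'$ of uncovered vertices of $S_i$ contains $A_i$. By Claim~\ref{cl:round}, it can be covered by at most $T$ disjoint monochromatic cycles whose other vertices lie in the sets $U^*_{i,j}$. These cycles are disjoint from all previous ones.

In the end, at most $3\lambda T+O(\log\lambda)$ disjoint monochromatic cycles cover all but $O(m)$ vertices. This proves Theorem~\ref{thm:upper}.

\subsection{Proof of Claim~\ref{cl:links}}

Let $X_1,\dots,X_q\subseteq W$ be disjoint sets of size $g$, let $|Z|\le\lambda g^2/h$, and put $U'=U\setminus(Z_0\cup Z)$. Suppose for a contradiction that no $U'$-link joins two different sets $X_j$.

Say that $X_j$ \emph{reaches} a vertex $v$ in colour $i$ within $t$ steps if there is a walk of colour $i$ and length at most $t$ from $X_j$ to $v$, all of whose vertices after the first lie in $U'$. Walks of length zero count for every colour. The vertices of the Kneser graph $\mathcal K=\mathcal{KG}(q,r)$ are the $r$-subsets of $[q]$, and two of them are adjacent if they are disjoint. For $I\in V(\mathcal K)$ and $0\le t\le\ell/2-1$, define
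\[ V_{t,I}=\{v:\text{in each colour, some $X_j$ with $j\in I$ reaches $v$ within $t$ steps}\}. \]
These sets increase with $t$, and $V_{0,I}=\bigcup_{j\in I}X_j$. We follow the potential
\[ \Phi(t)=\sum_{I\in V(\mathcal K)}\log_2|V_{t,I}|, \]
which lies between $0$ and $\binom qr\log_2n$. We will show that $\Phi(t+1)\ge\Phi(t)+1$ whenever $t+1\le\ell/2-1$. By the choice of $\ell$, this is a contradiction.

If $I$ and $I'$ are adjacent in $\mathcal K$, then $V_{t,I}$ and $V_{t,I'}$ are disjoint and no edge joins them. Indeed, a common vertex, or an edge of any colour, would give a monochromatic walk of length at most $2t+1$ through $U'$ between two different sets $X_j$, and such a walk contains a $U'$-link.

Call $I$ \emph{large} if $|V_{t,I}|\ge3\lambda/p$. By (G1), the large sets $I$ are independent in $\mathcal K$. Hence some $J\subseteq[q]$ of size $2r-1$ has no large subset: we take the complement of a large set if there is one, and any $J$ otherwise.

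Choose $I\in\binom Jr$ with $|V_{t,I}|$ maximal, and write $J\setminus I=\{j_2,\dots,j_r\}$. Let $X\subseteq V_{t,I}$ have size $s=\min\{|V_{t,I}|,\lfloor1/p\rfloor\}\ge g$. The sets $X,X_{j_2},\dots,X_{j_r}$ are disjoint, so at least $16r\lambda sg/h$ vertices of $U$ have a neighbour in each of them. At most $\lambda sg/h$ of these vertices lie in $Z$. The same bound holds for $Z_0$: this is clear in case (i), and in case (ii) the set $X\subseteq W\cup U'$ has at most $\lambda s$ neighbours in $Z_0$. So at least $15r\lambda s$ of the vertices lie in $U'$.

Let $w$ be one of these vertices, and pick one edge from $w$ to each of $X,X_{j_2},\dots,X_{j_r}$. In the colour of the first edge, some $X_j$ with $j\in I$ reaches $w$ within $t+1$ steps. In the colours of the other edges, $w$ is reached by $X_{j_2},\dots,X_{j_r}$, respectively. If two of the edges had the same colour, we would obtain a $U'$-link between two different sets. Thus all $r$ colours occur, which means that
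\[ w\in V_{t+1,\{j,j_2,\dots,j_r\}}. \]
There are only $r$ choices for $j$, so some $I'\in\binom Jr$ satisfies $|V_{t+1,I'}|\ge15\lambda s$. Finally, either $s=|V_{t,I}|$, or $s\ge1/(2p)$ and $|V_{t,I}|<3\lambda/p$. In both cases
\[ |V_{t+1,I'}|\ge2|V_{t,I}|\ge2|V_{t,I'}|. \]
No other term of $\Phi$ decreases, so $\Phi(t+1)\ge\Phi(t)+1$. This proves Claim~\ref{cl:links}.

\subsection{Proof of Claim~\ref{cl:cycle}}

We begin by passing to a single colour.

\begin{definition}[Joined pair]
Let $P,P',U$ be disjoint sets. We say that $P$ and $P'$ are \emph{$(s,z)$-joined} through $U$ in colour $i$ if for all $X\subseteq P$ and $X'\subseteq P'$ of size at least $s$, and every set $Z$ with $|Z|\le z$, some $U$-link of colour $i$ joins $X$ to $X'$ and avoids $Z$.
\end{definition}

\begin{lemma}\label{lem:ramsey}
There is $K=K(r)$ such that the following holds for $0<\eta\le1/2$. If $|W|=k\ge\eta^{-K}$ and $(W,U)$ is $(\eta^Kk,Kz)$-linked, then there are disjoint sets $P_1,P_2,P_3\subseteq W$ of equal size $t\ge\eta^Kk$ that are pairwise $(\eta t,z)$-joined through $U$, all in the same colour.
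\end{lemma}

\begin{proof}
By Ramsey's theorem there is $Q$ such that every colouring of $K_Q$ with colours $0,1,\dots,r$ contains a $K_q$ of colour $0$ or a triangle of another colour. Let $M=r\binom Q2$ and $K=2^M+Q$. Take $Q$ disjoint subsets of $W$ of size $\lfloor k/Q\rfloor$. We go through the $M$ combinations of a pair of sets and a colour, shrinking the sets as we proceed.

At step $j$, let $t_j$ be the current common size and let $\eta_j=\eta^{2^{M-j}}$. If the pair is $(\eta_jt_j,z)$-joined in the given colour, we do nothing. Otherwise we replace it by two subsets of size $\lceil\eta_jt_j\rceil$ that witness this, record the corresponding set $Z$, and shrink the other sets to the same size.

The final size $t$ is at least $\eta^{2^M}\lfloor k/Q\rfloor\ge\eta^Kk$. Since $\prod_{j'>j}\eta_{j'}=\eta_j/\eta$, we have $\eta_jt_j\le\eta t$ whenever nothing was done at step $j$. In that case the final pair is $(\eta t,z)$-joined in the given colour.

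Colour each pair of final sets with a colour in which it is $(\eta t,z)$-joined, or with $0$ if there is none. No $U$-link between a pair of colour $0$ avoids the union of the recorded sets, which has size at most $Kz$. Hence there is no $K_q$ of colour $0$, and the lemma follows.
\end{proof}

Let $\delta=20^{-K-1}$. We may assume that $\delta k>1$, as otherwise a single vertex will do. Lemma~\ref{lem:ramsey} with $\eta=1/20$ gives sets $P,P'\subseteq W$ of size $t\ge20\delta k$ that are $(s,\ell k)$-joined in some colour $i$, where $s=\lceil t/20\rceil\le t/10$.

We run a depth-first search, as in \cite{BeKS}. Every vertex of $P\cup P'$ is fresh, on the stack, or dead, and initially all are fresh. Let $Z$ be the set of inner vertices of all links used so far, so that always $|Z|\le\ell k$. If the stack is empty, we push any fresh vertex. If the top vertex has a $U$-link of colour $i$ that avoids $Z$ and ends in a fresh vertex on the opposite side, we use this link and push that vertex. Otherwise the top vertex is removed and becomes dead. At all times, the stack and its links form a path of colour $i$. Moreover, no link of colour $i$ avoiding $Z$ joins a dead vertex to a fresh vertex on the opposite side.

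Stop when one side, say $P$, first contains $s$ dead vertices. Then $P'$ has fewer than $s$ dead vertices and, since the pair is joined, fewer than $s$ fresh ones. So more than $t-2s$ vertices of $P'$ are on the stack, which alternates between the two sides. Some link of colour $i$ avoiding $Z$ joins one of the first $s$ stack vertices in $P$ to one of the last $s$ stack vertices in $P'$. It closes a cycle through at least $t-4s\ge\delta k$ vertices of $W$. This proves Claim~\ref{cl:cycle}.

\subsection{Proof of Claim~\ref{cl:round}}

We need the following consequence of a theorem of Haxell \cite{Hax}.

\begin{lemma}\label{lem:haxell}
Let $(\mathcal H_e)_{e\in I}$ be finitely many families of non-empty sets of size at most $L$. Suppose that for every non-empty $I'\subseteq I$ and every set $Z$ with $|Z|\le2L|I'|$, some member of $\bigcup_{e\in I'}\mathcal H_e$ is disjoint from $Z$. Then one can choose a member of each $\mathcal H_e$ so that the chosen sets are pairwise disjoint.
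\end{lemma}

We use it to connect prescribed vertices in a joined pair. Let $P,P'$ be joined through $U$ in colour $i$, and let $Y\subseteq P\cup P'$. In the next lemma and its proof, a \emph{link} is a $U$-link of colour $i$ between $P$ and $P'$. A rooted tree is \emph{spreading} if
\begin{itemize}
\item it is a union of links with disjoint interiors, and every vertex is at most $3\lambda$ links away from the root;
\item all its non-root vertices lie in $Y\cup U$, at least $s$ of them in $P$ and at least $s$ in $P'$.
\end{itemize}

\begin{lemma}\label{lem:connect}
Let $P,P'$ be $(s,z)$-joined through $U$ in colour $i$, and let $Y\subseteq P\cup P'$ have at least $y$ vertices on each side, where $1\le s\le y\lambda^{-5}$ and $z\ge y$. Then there is $E\subseteq P\cup P'$ with $|E|<2s$ such that the following hold.
\begin{enumerate}[\upshape(a)]
\item Every vertex of $(P\cup P')\setminus E$ is the root of a spreading tree.
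\item Consider at most $y\lambda^{-5}$ pairs of distinct vertices of $(P\cup P')\setminus(Y\cup E)$, with every vertex in at most two pairs. Then these pairs can be connected by paths of colour $i$ whose interiors are pairwise disjoint subsets of $Y\cup U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\lambda^4$. Call $E\subseteq P\cup P'$ \emph{blocked} if there is a set $Z_E$ with $|Z_E|\le\Lambda|E|$ such that every link from $E$ to $Y\setminus E$ has a vertex other than its first in $Z_E$. The empty set is blocked. Let $E$ be maximal among the blocked sets of size at most $y/(4\Lambda)$.

If $|E|\ge2s$, then $E$ has at least $s$ vertices on one side, while $Y\setminus(E\cup Z_E)$ has at least $y/2\ge s$ vertices on the other. As $|Z_E|\le z$, this contradicts the fact that the pair is joined. So $|E|<2s$. The maximality of $E$ now gives:
\begin{enumerate}
\item[($*$)] If $X\subseteq(P\cup P')\setminus E$ satisfies $1\le|X|\le y/(8\Lambda)$, and $|Z|\le\Lambda|X|$, then some link from $X$ to $Y\setminus E$ has no vertex other than its first in $Z$.
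\end{enumerate}
Indeed, otherwise $Z_E\cup Z$ would show that $E\cup X$ is blocked.

Next we prove the following statement, which contains (a).
\begin{enumerate}
\item[($**$)] If $X$ is a non-empty subset of $P\setminus E$ or of $P'\setminus E$ with $|X|\le y\lambda^{-5}$, and $|Z|\le\Lambda|X|/2$, then some vertex of $X$ is the root of a spreading tree with no non-root vertex in $Z$.
\end{enumerate}
We grow a forest with roots $X_0=X$ in at most $3\lambda$ steps, using sets $X_0,X_1,\dots$ of non-decreasing size. Given $X_j$, we apply ($*$) to it $2|X_j|$ times, each time forbidding $Z$ and all vertices already in the forest. This is allowed because the forest has at most $|X|+6\lambda\ell|X_j|\le\Lambda|X_j|/2$ vertices. We obtain $2|X_j|$ new vertices of $Y\setminus E$ on the side opposite to $X_j$.

If $X_j$ descends from $\nu\ge2$ roots, let $X_{j+1}$ consist of $|X|$ new vertices that descend from at most $\lceil\nu/2\rceil$ roots. If $X_j$ descends from a single root, let $X_{j+1}$ consist of $\min\{2|X_j|,\max\{\lceil s\rceil,|X|\}\}$ new vertices. After at most $2\log_2n+4\le3\lambda$ steps, two consecutive sets $X_j,X_{j+1}$ with $j\ge1$ have size at least $s$ and descend from the same root. This proves ($**$).

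For (b), let $I$ be the set of pairs. For $e\in I$, let $\mathcal H_e$ consist of the non-empty subsets of $Y\cup U$ of size at most $\lambda^3$ that are interiors of paths of colour $i$ connecting $e$. We verify the condition of Lemma~\ref{lem:haxell}. Let $\emptyset\ne I'\subseteq I$ and $|Z|\le2\lambda^3|I'|$. Call a vertex of a pair in $I'$ \emph{bad} if it is not the root of a spreading tree with no non-root vertex in $Z$. By ($**$), applied to sets of size $\lceil|I'|/4\rceil$, each side contains fewer than $|I'|/4$ bad vertices. Hence some pair $\{u,v\}\in I'$ contains no bad vertex.

Take the corresponding trees of $u$ and $v$. As $|Z|\le z$, some link avoiding $Z$ joins a non-root vertex in $P$ of the first tree to a non-root vertex in $P'$ of the second. This gives a walk from $u$ to $v$ of colour $i$ and length at most $(6\lambda+1)\ell\le\lambda^3$, with all inner vertices in $(Y\cup U)\setminus Z$. The walk contains the required path.
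\end{proof}

We can now construct absorbers. Let $a_0=7K+7$, with $K$ as in Lemma~\ref{lem:ramsey}.

\begin{lemma}\label{lem:absorber}
Let $|W|=k\ge\lambda^{a_0}$, and let $(W,U)$ be $(k\lambda^{-a_0},k\lambda^{a_0})$-linked. Then there are sets $Y\subseteq A\subseteq W$ with $|Y|\ge k\lambda^{-a_0}$ such that for every $Y'\subseteq Y$, the graph $G[(A\setminus Y')\cup U]$ contains a monochromatic cycle covering $A\setminus Y'$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ramsey} with $\eta=\lambda^{-7}$ gives sets $P_1,P_2,P_3$ of size $t$ that are pairwise $(s,4k\ell)$-joined in a colour $i$, where $s=t\lambda^{-7}\ge k\lambda^{-a_0}$. A \emph{ring} is a cycle of colour $i$ formed by $U$-links between consecutive terms of a cyclic sequence $x,v_1,\dots,v_{2j}$. Here $x\in P_3$, the vertices $v_1,\dots,v_{2j}$ alternate between $P_1$ and $P_2$, and $2\le2j\le6\lambda+1$. We call $x$ the \emph{tip} of the ring.

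We first find $4s$ disjoint rings, one at a time. The rings found so far use at most $t/2$ vertices of $P_1\cup P_2\cup P_3$ and at most $t\ell$ vertices of $U$. Delete these vertices. By Lemma~\ref{lem:connect}(a), with $Y$ equal to all that remains of $P_1\cup P_2$, there is a spreading tree. It uses at most $2t\ell$ vertices of $U$.

Since $P_1$ and $P_3$ are joined, we can greedily choose $\lceil s\rceil$ vertices of $P_3$ and link each of them to a vertex of the tree in $P_1$, by links that have disjoint interiors and avoid the tree. Since $P_2$ and $P_3$ are joined, one of the chosen vertices, say $x$, also has a link to a vertex of the tree in $P_2$ that avoids the tree and the previous links. At most $4t\ell$ vertices of $U$ have to be avoided at any point. The two links at $x$ and the path in the tree between their other ends form a new ring.

Now delete from $U$ the vertices of the $4s$ rings. Apply Lemma~\ref{lem:connect} to $P_1,P_2$ with $y=t/2$, where the role of $Y$ is played by the vertices of $P_1\cup P_2$ that lie on no ring. Discard the rings that meet $E$, and arrange the remaining ones, of which there are at least $2s$, in a cyclic order. For each ring $x,v_1,\dots,v_{2j}$, take the pairs
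\[ \{v_h,v_{2j+2-h}\}\qquad(2\le h\le j), \]
and also the pair formed by $v_{j+1}$ and the vertex $v_1$ of the next ring. These pairs are disjoint, and there are at most $16s\lambda\le y\lambda^{-5}$ of them. So Lemma~\ref{lem:connect}(b) connects them by disjoint paths of colour $i$ whose interiors miss all rings. We call the paths for the displayed pairs \emph{rungs}.

Each ring can be traversed from $v_1$ to $v_{j+1}$ in two ways, alternating between links of the ring and rungs:
\[ v_1,v_2,v_{2j},v_{2j-1},v_3,v_4,\dots,v_{j+1}
\qquad\text{and}\qquad
v_1,x,v_{2j},v_2,v_3,v_{2j-1},\dots,v_{j+1}. \]
The first way uses the links $v_1v_2,v_3v_4,\dots,v_{2j-1}v_{2j}$, and the second uses the remaining links of the ring. Both visit every $v_h$ and use every rung, but only the second visits the tip.

Let $Y$ be the set of tips of the remaining rings. Let $A$ be the set of all vertices of $W$ on these rings and on the connecting paths. Given $Y'\subseteq Y$, traverse a ring in the first way if its tip lies in $Y'$, and in the second way otherwise. Together with the paths between consecutive rings, this gives the required cycle.
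\end{proof}

It remains to put these lemmas together. Let $\eta=\lambda^{-a_0-8}$. Every application of a lemma or of Claim~\ref{cl:cycle} below is made with a set $U_j$ that has not been used before, unless we say otherwise. All of them concern subsets of $W$ of size at least $k\lambda^{-O(1)}$, where the implicit constant depends only on $r$. Their hypotheses on linked pairs therefore hold if $a$ is large enough.

Apply Lemma~\ref{lem:ramsey} with $z=k$, remove two of the three resulting sets from $W$, and repeat until half of $W$ has been removed. This gives at most $\eta^{-K}$ disjoint pairs $(P,P')$ that together contain at least $k/2$ vertices. The two sets of a pair have a common size $t\ge\eta^Kk/2$, and they are $(\eta t,k)$-joined through their own set $U_j$.

These pairs do not depend on $R$. For large $a$ we have $t\ge\lambda^4$. So with probability at least $1-1/n$, each set of each pair has at least $t/(2\lambda^2)$ vertices in $R$. Assume that this is the case.

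For each pair $(P,P')$, apply Lemma~\ref{lem:absorber} to $P\cap R$ and to $P'\cap R$. Call the two resulting sets $A$ the \emph{absorbers} of the pair, and let $Y_P$ be the union of the two resulting sets $Y$. Then $Y_P$ has at least $y=t\lambda^{-a_0-2}/2$ vertices on each side, and $\eta t\le y\lambda^{-5}$. Hence Lemma~\ref{lem:connect} applies to $P$, $P'$ and $Y_P$, with the set $U_j$ through which the pair is joined. It gives a set $E_P$ with $|E_P|<2\eta t$. Let $A$ be the union of all absorbers, and put
\[ S=A\cup\bigcup_{(P,P')}\big((P\cup P')\setminus E_P\big). \]
Then $A\subseteq R$ and $|S|\ge(1-\eta)k/2\ge k/3$.

Let $A\subseteq S'\subseteq S$. Apply Claim~\ref{cl:cycle} repeatedly to the uncovered part of $S'\setminus A$ until at most $\eta^{K+1}k/2$ of its vertices remain. This takes $O(\log\lambda)$ cycles.

Now consider a pair $(P,P')$. It contains at most $\eta t\le y\lambda^{-5}$ of the remaining vertices of $S'\setminus A$, and these lie outside $Y_P\cup E_P$. If there are at most two, we cover them by single vertices. Otherwise we order them cyclically and connect consecutive ones by Lemma~\ref{lem:connect}(b). This gives a monochromatic cycle that meets $A$ only in $Y_P$. By Lemma~\ref{lem:absorber}, what is left of each of the two absorbers is covered by one more cycle.

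The cycles are disjoint and cover $S'$, and their other vertices lie in the sets $U_j$. Both the number of cycles and the number of sets $U_j$ that we used are at most $4\eta^{-K}+O(\log\lambda)$, which is at most $T$ for large $a$. This proves Claim~\ref{cl:round}.

\end{document}
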